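# The semi-infinite IC sheaf and Drinfeld's compactification: a proof by contractibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaitsgory defined the semi-infinite intersection cohomology sheaf on the Ran Grassmannian as a middle extension, and identified it with the pullback of the IC sheaf of Drinfeld's compactification. We give a short proof of this theorem, based on the contractibility of the Ran space and of affine spaces. It uses neither Braden's theorem, nor Zastava spaces, nor factorization, nor geometric Satake.

## Introduction

### 0.1. What is to be proved?

**0.1.1.** Let $\overline S{}^0_{\rm Ran}$ be the closure of the unit semi-infinite orbit in the Ran affine Grassmannian. In [Ga2], Gaitsgory puts a t-structure on the category ${\rm SI}_{\rm Ran}$ of $\mathfrak L(N)$-equivariant sheaves on it, and defines ${\rm IC}^{\infty/2}_{\rm Ran}$ as a middle extension.

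The theorem that ties this object to finite-dimensional geometry is [Ga2, Theorem 3.3.3]. It asserts that
$${\rm IC}^{\infty/2}_{\rm Ran}\simeq \pi^!({\rm IC}_{\overline{\rm Bun}_N})[d],\qquad d=\dim {\rm Bun}_N,\tag{0.1}$$
where $\pi:\overline S{}^0_{\rm Ran}\to\overline{\rm Bun}_N$ is the natural map to Drinfeld's compactification.

**0.1.2.** We prove (0.1) in every characteristic and for all the sheaf theories of [Ga2]. We show, moreover, that $\pi^![d]$ is t-exact and identifies the hearts of the global and the Ran semi-infinite categories.

### 0.2. How does the proof go?

**0.2.1.** The difficulty is the right t-exactness of $\pi^![d]$. In [Ga2] it is obtained by computing $*$-restrictions to the strata. Braden's theorem turns these into integrals over Zastava spaces, and the contraction principle turns the integrals back into restrictions. The latter are compared by smoothness in sufficiently dominant degrees, and by factorization in general.

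**0.2.2.** We never form a $*$-restriction. An object is connective when it has no maps to strictly coconnective objects, so it is enough to understand those. We observe that *every coconnective object of ${\rm SI}_{\rm Ran}$ is pulled back from $\overline{\rm Bun}_N$.* Since $\pi^!$ is fully faithful, the required vanishing can then be checked on $\overline{\rm Bun}_N$, where it is an axiom of the t-structure.

**0.2.3.** Full faithfulness is elementary. To lift a point along $\pi$, one chooses a finite subset of the curve containing the degeneracy locus, and then trivializes an $N$-bundle on its complement. The first choice is contractible because the Ran space is. The second ranges over a union of affine spaces.

### 0.3. Relation to earlier work

**0.3.1.** The full faithfulness of $\pi^!$ is due to Gaitsgory [Ga2, Theorem 3.4.4]. He derives it, following Barlev [Bar], from the contractibility of spaces of rational maps, and does not use it for (0.1). We prove it directly, adapting the retraction of [Ga2, Lemma 4.1.2] and the argument given for one stratum in [Ga2, Sect. 3.5].

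Combining full faithfulness with a comparison on strata is also the method of [Ga3] for Whittaker categories, and of [Ga2, Sect. 4.3] for unital objects. What we add is that coconnectivity alone forces descent (Lemma 2.2.2), so that this method already yields (0.1). We have not found this deduction, or the argument of Sect. 4, in the literature.

**0.3.2.** There are several later treatments. For D-modules, Hayash [Ha] passes through compactified Zastava spaces, with t-structures built from Braden's theorem. Dhillon–Lysenko [DL] and Færgeman–Hayash [FH] treat all parabolics, using objects constructed from the factorizable Satake functor. For the version at one point of the curve, see [Ga1] and, with modular coefficients, [ADR].

### 0.4. Organization

Sect. 1 contains the definitions and the statement. Sect. 2 deduces the theorem from a contractibility assertion, which is proved in Sect. 3. The appendix proves two standard lemmas that unwind the equivariance conditions.

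Sect. 4 is not needed for the theorem. It shows that the same method handles $!$-extensions and $*$-restrictions. The colimit presentation and the Hecke property are separate results of [Ga2], which we do not reprove.

### 0.5. Conventions and notation

**0.5.1.** Let $X$ be a smooth connected projective curve over an algebraically closed field $k$. Let $G$ be a connected reductive group with simply connected derived group, and $B=TN$ a Borel subgroup. We write $\Lambda^{\rm neg}$ for the monoid spanned by the negative coroots, and $2\check\rho$ for the sum of the positive roots.

**0.5.2.** The symbol ${\rm Shv}$ denotes one of the following theories:

- ind-constructible $\overline{\mathbb Q}_\ell$-sheaves;
- ind-constructible sheaves in the classical topology, with coefficients of characteristic $0$, if $k=\mathbb C$;
- ind-holonomic D-modules, or all D-modules, if ${\rm char}\,k=0$.

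All but the last are called *constructible*. Prestacks are functors on affine schemes of finite type, and ${\rm Shv}(\mathcal Y)$ is the limit of the categories ${\rm Shv}(Y)$ over affine $Y\to\mathcal Y$. By default, pullback and restriction mean $!$-pullback.

We use base change, the open-closed triangle, homotopy invariance, and descent for smooth covers and finite surjections. We also use two properties of the perverse t-structure. Coconnectivity can be tested by restriction to strata. If $f$ is smooth and surjective of relative dimension $e$, then $f^![-e]$ is t-exact and conservative.

**0.5.3.** A map $f:\mathcal Y'\to\mathcal Y$ is *universally homologically contractible* (UHC) if pullback along each base change of $f$ is fully faithful. An object *descends* along $f$ if it lies in the essential image of $f^!$.

A limit of fully faithful functors is fully faithful, and its essential image is detected termwise. This has two consequences.

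(i) The UHC property, and descent along a UHC map, can be checked over affine schemes mapping to $\mathcal Y$, and locally on them.

(ii) A filtered union of prestacks that are UHC over $\mathcal Y$ is UHC over $\mathcal Y$, and descent can be checked on each term.

## 1. The two semi-infinite categories

This section sets up the objects of [Ga2] and states the theorem. We omit the superscript "$\le 0$" used there to indicate the support condition.

### 1.1. The global category

**1.1.1.** We recall the following from [BG1]. The algebraic stack $\overline{\rm Bun}_N$ classifies $G$-bundles $\mathcal P_G$ on $X$ together with maps
$$\kappa^{\check\lambda}:\mathcal O\to\mathcal V^{\check\lambda}_{\mathcal P_G}$$
that are nonzero on each geometric fiber and satisfy the Plücker relations. Here $\mathcal V^{\check\lambda}$ runs over the Weyl modules.

The locus $Z\subset\overline{\rm Bun}_N\times X$ where some $\kappa^{\check\lambda}$ vanishes is closed, with finite fibers over $\overline{\rm Bun}_N$. Away from $Z$, the datum $\kappa$ is a reduction to $N$.

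For $\lambda=-\sum n_i\alpha_i\in\Lambda^{\rm neg}$, with $\alpha_i$ the simple coroots, put $X^\lambda=\prod X^{(n_i)}$. The degree of the divisor of zeros of $\kappa$ partitions $\overline{\rm Bun}_N$ into locally closed strata
$$i^\lambda_{\rm glob}:\overline{\rm Bun}{}_N^{=\lambda}\simeq {\rm Bun}_B\times_{{\rm Bun}_T}X^\lambda\hookrightarrow\overline{\rm Bun}_N .$$
The projection $p^\lambda_{\rm glob}$ from this stratum to $X^\lambda$ is smooth and surjective of relative dimension $d+\langle\lambda,2\check\rho\rangle$. For $\lambda=0$ we get the open embedding $j_{\rm glob}$ of ${\rm Bun}_N$.

**1.1.2.** Let ${\rm SI}_{\rm glob}\subset{\rm Shv}(\overline{\rm Bun}_N)$ consist of the objects whose restriction to each stratum descends along $p^\lambda_{\rm glob}$. The next lemma is proved in Sect. A.2.

**Lemma 1.1.3.** *The subcategory ${\rm SI}_{\rm glob}$ is stable under perverse truncations. It contains $(j_{\rm glob})_!\,\omega$ and $(j_{\rm glob})_*\,\omega$.*

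Thus ${\rm SI}_{\rm glob}$ inherits a t-structure. Its heart is closed under kernels and cokernels of perverse sheaves, and contains ${\rm IC}_{\overline{\rm Bun}_N}$.

### 1.2. The Ran category

**1.2.1.** A $Y$-point of ${\rm Ran}={\rm colim}_I X^I$ is a finite nonempty set $\mathcal I$ of maps $Y\to X$. Let $\Gamma_{\mathcal I}\subset Y\times X$ be the union of their graphs.

A $Y$-point of $\overline S{}^0_{\rm Ran}$ consists of $\mathcal I$, a $G$-bundle $\mathcal P_G$ on $Y\times X$, and a trivialization of it away from $\Gamma_{\mathcal I}$. One requires that the highest weight vectors extend to regular sections $\kappa^{\check\lambda}$ of $\mathcal V^{\check\lambda}_{\mathcal P_G}$. The map $\pi$ remembers $(\mathcal P_G,\kappa)$.

**1.2.2.** Let $i^\lambda:S^\lambda_{\rm Ran}\to\overline S{}^0_{\rm Ran}$ be the preimage of $\overline{\rm Bun}{}_N^{=\lambda}$, and put $j=i^0$. Let $(X^\lambda\times{\rm Ran})^\subset$ classify pairs $(D,\mathcal I)$ with $D$ set-theoretically supported on $\Gamma_{\mathcal I}$. There is a commutative square
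$$\begin{array}{ccc} S^\lambda_{\rm Ran}&\xrightarrow{\ p^\lambda\ }&(X^\lambda\times{\rm Ran})^\subset\\ {\scriptstyle\pi^\lambda}\big\downarrow&&\big\downarrow{\scriptstyle{\rm pr}^\lambda}\\ \overline{\rm Bun}{}_N^{=\lambda}&\xrightarrow{\ p^\lambda_{\rm glob}\ }&X^\lambda .\end{array}\tag{1.1}$$

Let ${\rm SI}_{\rm Ran}\subset{\rm Shv}(\overline S{}^0_{\rm Ran})$ be the full subcategory of objects equivariant for the loop group $\mathfrak L(N)_{\rm Ran}$. In Sect. A.1 we recall what this means and prove:

**Lemma 1.2.3.** *The maps $p^\lambda$ are UHC. An object $\mathcal K$ lies in ${\rm SI}_{\rm Ran}$ if and only if each $(i^\lambda)^!\mathcal K$ descends along $p^\lambda$.*

### 1.3. The t-structure and the statement

**1.3.1.** The definitions of [Ga2, Sect. 2.1] are as follows.

An object $\mathcal C$ on $(X^\lambda\times{\rm Ran})^\subset$ is *connective* if ${\rm Hom}(\mathcal C,({\rm pr}^\lambda)^!\mathcal E)=0$ for all $\mathcal E\in{\rm Shv}(X^\lambda)^{>0}$. An object $\mathcal L$ there is *coconnective* if ${\rm Hom}(\mathcal C[1],\mathcal L)=0$ for all connective $\mathcal C$.

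An object $\mathcal K\in{\rm SI}_{\rm Ran}$ is *coconnective* if, for each $\lambda$,
$$(i^\lambda)^!\mathcal K\simeq(p^\lambda)^!\mathcal L^\lambda[-\langle\lambda,2\check\rho\rangle]\quad\text{with }\mathcal L^\lambda\text{ coconnective.}$$
It is *connective* if ${\rm Hom}(\mathcal K,\mathcal K'[-1])=0$ for all coconnective $\mathcal K'\in{\rm SI}_{\rm Ran}$. The heart consists of the objects with both properties.

We use only these definitions, and do not assume the existence of truncation functors. That the heart is abelian will follow from the theorem.

**1.3.2.** The middle extension ${\rm IC}^{\infty/2}_{\rm Ran}$ is the image of the canonical map
$$H^0(j_!\,\omega_{S^0_{\rm Ran}})\to H^0(j_*\,\omega_{S^0_{\rm Ran}}).$$
The two sides are the objects of the heart that respectively corepresent ${\rm Hom}(\omega,j^!(-))$ and represent ${\rm Hom}(j^!(-),\omega)$. In [Ga2] the symbols $H^0$ are dropped, since both extensions already lie in the heart. We recover that fact in Corollary 4.1.2.

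**Theorem 1.3.3.**

(a) *The functor $\pi^![d]$ defines a fully faithful t-exact functor ${\rm SI}_{\rm glob}\to{\rm SI}_{\rm Ran}$. It is an equivalence on the coconnective subcategories and on the hearts.*

(b) *There is a unique isomorphism $\pi^!({\rm IC}_{\overline{\rm Bun}_N})[d]\simeq{\rm IC}^{\infty/2}_{\rm Ran}$ that restricts to the identity of $\omega_{S^0_{\rm Ran}}$.*

## 2. Proof of the comparison theorem

Here we deduce Theorem 1.3.3 from one geometric statement.

### 2.1. The geometric input

In Sect. 3 we will prove:

**Theorem 2.1.1.** *The maps $\pi$ and ${\rm pr}^\lambda$ are UHC.*

By base change, the maps $\pi^\lambda$ are then UHC as well.

### 2.2. Two criteria for descent

**Lemma 2.2.1.** *Let $f:\mathcal Y'\to\mathcal Y$ be UHC, where $\mathcal Y$ is an algebraic stack partitioned into locally closed substacks. If $\mathcal K\in{\rm Shv}(\mathcal Y')$ descends over each of them, then it descends along $f$.*

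*Proof.* By 0.5.3(i), we may assume that $\mathcal Y$ is a reduced affine scheme. Some nonempty open subset lies in a single stratum. Let $u$ and $v$ be the embeddings of its preimage and of the closed complement of that preimage. Then $u^!\mathcal K$ descends by assumption, and $v^!\mathcal K$ descends by Noetherian induction. By base change, the outer terms of the triangle
$$v_*v^!\mathcal K\to\mathcal K\to u_*u^!\mathcal K$$
descend. The image of a fully faithful exact functor is closed under extensions. ∎

**Lemma 2.2.2.** *The coconnective objects on $(X^\lambda\times{\rm Ran})^\subset$ are exactly the objects $({\rm pr}^\lambda)^!\mathcal E$ with $\mathcal E\in{\rm Shv}(X^\lambda)^{\ge0}$.*

*Proof.* Write ${\rm pr}={\rm pr}^\lambda$. The stated objects are coconnective by definition.

For the converse, note first that ${\rm pr}^!$ has a left adjoint. Indeed, the incidence locus $W_I\subset X^\lambda\times X^I$ is closed, because the universal divisor is flat. It is therefore proper over $X^\lambda$, and the left adjoint is
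$${\rm pr}_!\mathcal L={\rm colim}_I\,(W_I\to X^\lambda)_*(\mathcal L|_{W_I}).$$

Let $\mathcal L$ be coconnective, and form the triangle
$$\mathcal C\to\mathcal L\to{\rm pr}^!{\rm pr}_!\mathcal L.$$
Since ${\rm pr}^!$ is fully faithful, ${\rm pr}_!\mathcal C=0$. Hence *all* shifts of $\mathcal C$ are connective, and the map $\mathcal C\to\mathcal L$ is zero. So $\mathcal L$ is a direct summand of ${\rm pr}^!{\rm pr}_!\mathcal L$. By full faithfulness, $\mathcal L\simeq{\rm pr}^!\mathcal E$ for some $\mathcal E$.

Finally, if $\mathcal E'\in{\rm Shv}(X^\lambda)^{\le0}$, then ${\rm pr}^!\mathcal E'$ is connective, again by full faithfulness. Therefore
$${\rm Hom}(\mathcal E'[1],\mathcal E)={\rm Hom}({\rm pr}^!\mathcal E'[1],\mathcal L)=0,$$
and $\mathcal E$ is coconnective. ∎

### 2.3. Proof of Theorem 1.3.3

**2.3.1.** The functor $\pi^![d]$ is fully faithful by Theorem 2.1.1. It sends ${\rm SI}_{\rm glob}$ to ${\rm SI}_{\rm Ran}$ by (1.1) and Lemma 1.2.3.

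Since $p^\lambda_{\rm glob}$ is smooth and surjective, $\mathcal F\in{\rm Shv}(\overline{\rm Bun}_N)$ is a coconnective object of ${\rm SI}_{\rm glob}$ if and only if, for all $\lambda$,
$$(i^\lambda_{\rm glob})^!\mathcal F[d]\simeq(p^\lambda_{\rm glob})^!\mathcal E^\lambda[-\langle\lambda,2\check\rho\rangle],\qquad\mathcal E^\lambda\in{\rm Shv}(X^\lambda)^{\ge0}.\tag{2.1}$$
By (1.1) and Lemmas 1.2.3 and 2.2.2, $\mathcal K\in{\rm Shv}(\overline S{}^0_{\rm Ran})$ is a coconnective object of ${\rm SI}_{\rm Ran}$ if and only if, for all $\lambda$,
$$(i^\lambda)^!\mathcal K\simeq(\pi^\lambda)^!(p^\lambda_{\rm glob})^!\mathcal E^\lambda[-\langle\lambda,2\check\rho\rangle],\qquad\mathcal E^\lambda\in{\rm Shv}(X^\lambda)^{\ge0}.\tag{2.2}$$

By Lemma 2.2.1, any $\mathcal K$ satisfying (2.2) has the form $\pi^!\mathcal F[d]$. For objects of this form, (2.2) is equivalent to (2.1), because $(\pi^\lambda)^!$ is fully faithful. Thus $\pi^![d]$ is an equivalence between the coconnective subcategories.

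**2.3.2.** Consequently, for $\mathcal F\in{\rm SI}_{\rm glob}$, the object $\pi^!\mathcal F[d]$ is connective if and only if
$${\rm Hom}(\pi^!\mathcal F,\pi^!\mathcal F'[-1])={\rm Hom}(\mathcal F,\mathcal F'[-1])$$
vanishes for all coconnective $\mathcal F'\in{\rm SI}_{\rm glob}$. This says exactly that $\mathcal F$ is connective. Point (a) follows.

**2.3.3.** Since $(\pi^0)^!$ is fully faithful, the equivalence of hearts matches the two functors of 1.3.2 with
$${\rm Hom}(\omega_{{\rm Bun}_N}[-d],j_{\rm glob}^!(-))\quad\text{and}\quad{\rm Hom}(j_{\rm glob}^!(-),\omega_{{\rm Bun}_N}[-d]).$$
It therefore matches the objects that (co)represent them, the canonical maps between these objects, and the images of those maps. This gives the isomorphism in (b).

It is unique because the endomorphisms of ${\rm IC}_{\overline{\rm Bun}_N}$, and hence of its pullback, are scalars. ∎

## 3. Contractibility

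This section proves Theorem 2.1.1. By a *divisor* in $Y\times X$ we mean a relative effective Cartier divisor of positive degree on every fiber. If $Y$ is affine, such a divisor is ample, and its complement is affine.

### 3.1. The Ran space

**3.1.1.** Let ${\rm Ran}'(Y)$ be the set of closed subsets of $Y\times X$ that are supports of divisors. Consider the map
$${\rm Ran}\to{\rm Ran}',\qquad\mathcal I\mapsto\Gamma_{\mathcal I}.$$
It becomes an isomorphism after sheafification for finite surjections. Indeed, a divisor splits into graphs after pullback along $X^n\to X^{(n)}$, and over an integral scheme $\Gamma_{\mathcal I}$ determines $\mathcal I$. Hence every base change of this map induces an equivalence on ${\rm Shv}$.

Both $\overline S{}^0_{\rm Ran}$ and $(X^\lambda\times{\rm Ran})^\subset$ involve $\mathcal I$ only through the closed set $\Gamma_{\mathcal I}$. So in Sects. 3 and 4 we replace ${\rm Ran}$ by ${\rm Ran}'$ and drop the prime.

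The following lemma and its proof are due to Beilinson and Drinfeld [BD].

**Lemma 3.1.2.** *The map ${\rm Ran}\to{\rm pt}$ is UHC.*

*Proof.* By the projection formula, it suffices to show that the complex $C_\bullet({\rm Ran})={\rm colim}_I\,C_\bullet(X^I)$ has the homology of a point. Its $H_0$ is one-dimensional, as $X$ is connected.

Let $n>0$, and suppose that $H_i=0$ for $0<i<n$. By the Künneth formula, $H_n({\rm Ran}^2)=H_n\oplus H_n$. The union map acts on it by $(x,y)\mapsto m(x)+m(y)$ for some $m\in{\rm End}(H_n)$. Associativity gives $m^2=m$, and the identity $\Gamma\cup\Gamma=\Gamma$ gives $2m={\rm id}$. Hence $H_n=0$. ∎

### 3.2. Finite subsets containing a given one

**3.2.1.** Let $Y$ be a scheme or an algebraic stack. Let $Z\subset Y\times X$ be closed with finite fibers over $Y$; we do not assume that it is flat. Define
$${\rm Ran}^{\supset Z}\subset Y\times{\rm Ran}$$
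to consist of the pairs $(y,\Gamma)$ with $Z_y\subset\Gamma$ set-theoretically.

**Proposition 3.2.2.** *The projection ${\rm Ran}^{\supset Z}\to Y$ is UHC.*

We first enclose $Z$ in a divisor.

**Lemma 3.2.3.** *Let $Y$ be affine, $S\subset Y$ a closed subscheme, and $\Gamma\subset Y\times X$ a divisor whose support contains $Z_S$. Over some open neighborhood of $S$, there is a divisor $D\supset Z$ such that $D_S$ and $\Gamma_S$ have the same support.*

*Proof.* For $m\gg0$, the canonical section of $\mathcal O(m\Gamma)$ vanishes on the scheme $Z\cap(S\times X)$. Its restriction to $S\times X$ therefore glues with the zero section on $Z$. For $m\gg0$, the glued section extends to $Y\times X$ by Serre vanishing.

The extension is nonzero on the fibers over $S$, hence on the fibers over a neighborhood of $S$. Let $D$ be its zero scheme there. ∎

**3.2.4. Proof of Proposition 3.2.2.** The construction commutes with base change, so we need only prove full faithfulness, locally on an affine scheme $Y$. Apply Lemma 3.2.3 to a closed point $S$ and a constant divisor $\Gamma$. We may thus assume that $Z$ lies in a divisor $D$.

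Put $R={\rm Ran}^{\supset Z}$, and define $p,a:R\times{\rm Ran}\to R$ by
$$p(y,\Gamma;\Gamma')=(y,\Gamma),\qquad a(y,\Gamma;\Gamma')=(y,\Gamma\cup\Gamma').$$
The map $p$ has two sections,
$$\delta(y,\Gamma)=(y,\Gamma;\Gamma),\qquad\sigma(y,\Gamma)=(y,\Gamma;\Gamma\cup D_y).$$
Since $\Gamma\cup D_y$ contains $Z_y$ for *every* $\Gamma$, we have:
$$a\circ\delta={\rm id}_R,\qquad a\circ\sigma\ \text{ factors as }\ R\hookrightarrow Y\times{\rm Ran}\to R.\tag{3.1}$$

Fix $\mathcal F,\mathcal F'\in{\rm Shv}(Y)$. For a prestack $P$ over $Y$, put $h(P)={\rm Ext}^\bullet(\mathcal F|_P,\mathcal F'|_P)$. By Lemma 3.1.2, $h(p)$ is invertible, so $h(\sigma)=h(\delta)$. Hence $h(a\circ\sigma)={\rm id}$.

By (3.1), the map $h(Y)\to h(R)$ is therefore a retract of the map $h(Y)\to h(Y\times{\rm Ran})$. The latter is an isomorphism, and so is the former. ∎

### 3.3. Trivializations away from a divisor

**Lemma 3.3.1.** *Let $Y$ be affine, and let $U\subset Y\times X$ be the complement of a divisor $\Gamma$. Let $\mathcal P_B$ be a $B$-bundle on $U$ whose induced $T$-bundle extends to a bundle $\mathcal P_T$ on $Y\times X$. Then the prestack over $Y$ of reductions of $\mathcal P_B$ to $T$ is a filtered union of vector bundles. In particular, it is UHC over $Y$.*

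*Proof.* The reductions are the sections of a torsor for the $\mathcal P_T$-twist of $N$. This group is an iterated extension of line bundles, and $U$ is affine, so the torsor is trivial.

As a scheme, the group is the vector bundle $E=\bigoplus_{\check\alpha>0}\check\alpha(\mathcal P_T)$. Our prestack is therefore the union over $m$ of the functors
$$Y'\mapsto H^0(Y'\times X,E(m\Gamma)).$$
For $m\gg0$, these are vector bundles over $Y$. ∎

**3.3.2. Proof of Theorem 2.1.1.** For ${\rm pr}^\lambda$, apply Proposition 3.2.2 to the support of the universal divisor on $X^\lambda\times X$.

For $\pi$, let $Z$ be the degeneracy locus of 1.1.1, and factor $\pi$ as
$$\overline S{}^0_{\rm Ran}\xrightarrow{\ \tau\ }{\rm Ran}^{\supset Z}\to\overline{\rm Bun}_N .$$
The second arrow is UHC by Proposition 3.2.2. A lift of $(\mathcal P_G,\kappa,\Gamma)$ along $\tau$ is a trivialization of the $N$-bundle that $\kappa$ defines away from $\Gamma$. So $\tau$ is UHC by Lemma 3.3.1, with $\mathcal P_T$ trivial. ∎

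## 4. A complement: $!$-extensions and $*$-restrictions

We now use the identities (3.1) once more, to show that $\pi^!$ commutes with the left adjoints that we have so far avoided.

### 4.1. The statement and its consequences

**Proposition 4.1.1.** *Let $u:\mathcal U\hookrightarrow\mathcal Y$ be an inclusion of open substacks of $\overline{\rm Bun}_N$. Let $\mathcal F\in{\rm Shv}(\mathcal U)$, assumed ind-holonomic in the case of D-modules. Then $\pi^!u_!\mathcal F$ is the $!$-extension of $\pi^!\mathcal F$. That is, it has no nonzero maps to sheaves on $\pi^{-1}(\mathcal Y)$ that vanish over $\mathcal U$.*

**Corollary 4.1.2.**

(a) *The objects $j_!\,\omega_{S^0_{\rm Ran}}$ and $j_*\,\omega_{S^0_{\rm Ran}}$ lie in the heart of ${\rm SI}_{\rm Ran}$.*

(b) *For $?\in\{!,*\}$, we have $(i^\lambda)^?\,{\rm IC}^{\infty/2}_{\rm Ran}\simeq(\pi^\lambda)^!(i^\lambda_{\rm glob})^?\,{\rm IC}_{\overline{\rm Bun}_N}[d]$.*

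*Proof.* By the proposition and base change, the objects in (a) are the images under $\pi^![d]$ of the two extensions of $\omega_{{\rm Bun}_N}[-d]$. Those are perverse, since $j_{\rm glob}$ is affine [FGV, Proposition 3.3.1]. Now apply Theorem 1.3.3(a).

In (b), the $!$-case follows from Theorem 1.3.3(b). For the $*$-case, apply the proposition to an open $\mathcal Y$ in which the stratum is closed, with $\mathcal U$ its complement. ∎

*Remark 4.1.3.* The global restrictions in (b) are computed in [BFGM] and [BG2, Proposition 4.4], in terms of $\mathcal O(\check N)$ and $U(\check{\mathfrak n}^-)$. Inserting that computation gives the description of stalks in [Ga2, Theorem 2.4.5].

### 4.2. Proof of Proposition 4.1.1

**4.2.1.** We may assume that the sheaf theory is constructible. Indeed, let $\mathcal K\mapsto\mathcal K^{\rm hol}$ be right adjoint to the inclusion of ind-holonomic D-modules into all D-modules. It commutes with $!$-pullbacks of schemes, since $!$-direct images of ind-holonomic objects exist and are ind-holonomic. It thus extends to prestacks, and we can replace a test object $\mathcal K$ by $\mathcal K^{\rm hol}$.

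In a constructible theory, all $!$-pullbacks preserve limits and have left adjoints.

**4.2.2.** For a prestack $P$ over $\mathcal Y$, let $\mathcal A_P$ be the pullback of $u_!\mathcal F$. Writing $u$ also for its base changes, put
$$\mathcal M_P={\rm Cone}(u_!u^!\mathcal A_P\to\mathcal A_P).$$
Then $\mathcal A_P\to\mathcal M_P$ is the universal map to an object vanishing over $\mathcal U$. We have $\mathcal M_{\mathcal Y}=0$, and we want $\mathcal M_{\pi^{-1}(\mathcal Y)}=0$.

A map $g:P'\to P$ over $\mathcal Y$ induces a map $c_g:\mathcal M_{P'}\to g^!\mathcal M_P$, and
$$c_{g\circ g'}=(g')^!(c_g)\circ c_{g'}.\tag{4.1}$$

We claim that $c_g$ is invertible if, over each affine $S\to P$, the prestack $P'$ is a colimit of smooth $S$-schemes $g_b:V_b\to S$. Indeed, the right adjoint of $g^!$ over $S$ is then
$$\mathcal K\mapsto\lim_b\,(g_b)_*(\mathcal K|_{V_b})[-2\dim(V_b/S)].$$
It commutes with pullback in $S$. These functors therefore assemble to a right adjoint over $P$, which preserves vanishing over $\mathcal U$. Hence $g^!$ preserves $!$-extensions from $\mathcal U$, as claimed.

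**4.2.3.** The claim applies to smooth charts, to projections $P\times{\rm Ran}\to P$ (using 3.1.1), and to $\tau$ (using Lemma 3.3.1). So it suffices to prove that $\mathcal M_R=0$, where $R={\rm Ran}^{\supset Z}$ is formed over an affine scheme $Y$ smooth over $\mathcal Y$.

Let $r=(y,\Gamma):S\to R$ be a point, with $S$ connected and affine. We must show that $r^!\mathcal M_R=0$.

Choose a map $S\to X^{(n)}$ classifying a divisor with support $\Gamma$, and a closed embedding $S\to\mathbb A^l$. Replace $Y$ by the affine open subsets of $Y\times X^{(n)}\times\mathbb A^l$, and $S$ by their preimages. Then $S$ is closed in $Y$, and the divisor extends over $Y$.

After shrinking $Y$ around $S$, Lemma 3.2.3 gives a divisor $D\supset Z$ such that $D_S$ has support $\Gamma$. For this $D$, the maps of 3.2.4 satisfy
$$\sigma\circ r=\delta\circ r.$$

**4.2.4.** Since $c_p$ is invertible, so are $c_\delta$ and $c_\sigma$, by (4.1). Now use (3.1) and (4.1). The identity $a\circ\delta={\rm id}$ shows that $\delta^!(c_a)$ is invertible. The factorization of $a\circ\sigma$ shows that $\sigma^!(c_a)=0$, because $\mathcal M_{Y\times{\rm Ran}}=0$.

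Thus the map $r^!\delta^!(c_a)=r^!\sigma^!(c_a)$ is both invertible and zero. Its target is $r^!\mathcal M_R$, which therefore vanishes. ∎

## Appendix A. The equivariance conditions

The arguments here are standard; compare [Ga2, Sect. 1.4], [FGV] and [Ga3, Sect. 4]. From the body of the paper, they use only Lemmas 2.2.1 and 3.3.1.

### A.1. Proof of Lemma 1.2.3

**A.1.1.** Equivariance is imposed over each $X^I$. The group $\mathfrak L(N)_I$ is an increasing union of pro-unipotent group schemes $N_m$. One can take for $N_m$ the arcs into the twist of $N$ by $\mathcal O(2m\rho\cdot\Gamma)$, where $2\rho$ is the sum of the positive coroots and $\Gamma$ is the sum of the graphs.

For each $m$, the ind-scheme $\overline S{}^0_I$ is a union of $N_m$-stable closed subschemes $W$ of finite type. On each $W$, the group acts through a smooth unipotent quotient $H$. By definition, $\mathcal K$ is equivariant if each $\mathcal K|_W$ descends along the UHC map $W\to H\backslash W$.

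The strata are stable under the action. By Lemma 2.2.1, equivariance can thus be checked on each stratum. Since $p^\lambda$ is invariant, objects that descend along it are equivariant.

**A.1.2.** For the remaining assertions, base change to an affine $Y\to(X^\lambda\times{\rm Ran})^\subset$, and lift its Ran component to some $X^I$.

By Beauville–Laszlo gluing, the fiber of $p^\lambda$ classifies $B$-bundles on the disc around $\Gamma$, with prescribed $T$-bundle, together with a reduction to $T$ on the punctured disc. The disc is affine, so such a $B$-bundle is split. The fiber is therefore $\mathfrak L(N)_Y/N'$, where $N'$ is the group of arcs into the twist of $N$ by the prescribed $T$-bundle.

This quotient is the union, over $m\gg0$, of the orbits $N_{m,Y}/N'$. By the root filtration, these are iterated affine bundles over $Y$. Hence $p^\lambda$ is UHC.

Write such an orbit as $H/H'$, with $H$ and $H'$ smooth unipotent group schemes over $Y$. The pullback of an equivariant object to $H$ descends to $Y$. Since $H\to H/H'$ is UHC, its restriction to the orbit descends to $Y$ as well. We conclude by 0.5.3. ∎

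### A.2. Proof of Lemma 1.1.3

**A.2.1.** For $x\in X(k)$, let $\mathcal B_x\subset\overline{\rm Bun}_N$ be the open substack where $\kappa$ does not vanish at $x$. These substacks form a cover. Let $\mathcal O_x$ be the completed local ring at $x$, and $K_x$ its fraction field.

Trivializing the $N$-bundle on the disc at $x$ gives an $N(\mathcal O_x)$-torsor $\widetilde{\mathcal B}_x\to\mathcal B_x$. Regluing extends the action to $N(K_x)$ and preserves the divisor of zeros of $\kappa$.

Write $N(K_x)=\bigcup N_m$ as in A.1.1. The maps of algebraic stacks
$$q_{x,m}:\mathcal B_x\to\widetilde{\mathcal B}_x/N_m$$
are smooth fibrations with fiber the affine space $N_m/N(\mathcal O_x)$. In particular, they are UHC.

We claim that *$\mathcal F\in{\rm SI}_{\rm glob}$ if and only if $\mathcal F|_{\mathcal B_x}$ descends along $q_{x,m}$ for all $x$ and $m$.* This implies the lemma: smooth pullback is t-exact up to a shift, and commutes with both extensions from an open substack.

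**A.2.2.** The "only if" direction follows from Lemma 2.2.1, because on each stratum $p^\lambda_{\rm glob}$ factors through $q_{x,m}$.

For the converse, reglue the split $B$-bundles at $x$ to obtain a map
$$o:(X-x)^\lambda\times N(K_x)/N(\mathcal O_x)\to\mathcal B_x\cap\overline{\rm Bun}{}_N^{=\lambda}.$$
Its source classifies points of the target together with a reduction to $T$ over $X-x$. So $o$ is UHC by Lemma 3.3.1. The projection $p^\lambda_{\rm glob}\circ o$ is UHC too. It follows that $p^\lambda_{\rm glob}$ is UHC over each $(X-x)^\lambda$, and hence over $X^\lambda$.

Suppose that $\mathcal F$ descends along all $q_{x,m}$. On $(X-x)^\lambda\times N_m/N(\mathcal O_x)$, the map $q_{x,m}\circ o$ factors through $(X-x)^\lambda$. By 0.5.3(ii), the pullback of $\mathcal F$ along $o$ descends to $(X-x)^\lambda$.

Since $o^!$ is fully faithful, $(i^\lambda_{\rm glob})^!\mathcal F$ descends over $(X-x)^\lambda$. These open sets cover $X^\lambda$, so $\mathcal F\in{\rm SI}_{\rm glob}$ by 0.5.3(i). ∎
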